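\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{informal}{Main Theorem (Informal)}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Lw}{L_{\mathrm w}}
\newcommand{\Loo}{L_{\omega_1\omega}}
\newcommand{\Lii}{L_{\infty\infty}}
\newcommand{\ck}{\omega_1^{\mathrm{CK}}}
\newcommand{\BLV}{\texttt{BLV}}
\newcommand{\HP}{\texttt{HP}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}

\title{Abstraction Principles without Bad Company:\\ A Dichotomy for Definable Equivalence Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

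\begin{document}
\maketitle

\begin{abstract}
Abstraction principles that have infinite models one at a time need not have a model together. This paper shows that no such conflict arises among principles whose equivalence relations are defined in weak second-order logic or in $\Loo$, even though the background logic is full second-order logic. The reason is a dichotomy, valid for abstraction on relations of every arity. Either the principle contains a copy of Basic Law V on every infinite domain, or there is a $\theta$ such that it requires at most $\lambda^\theta$ abstracts on every domain of infinite size $\lambda$. A version holds for all of $\Lii$. The least common infinite model of the weak second-order principles that have infinite models has size exactly $\beth_{\ck+1}$. We also determine the large models of each such principle, and prove a joint satisfiability theorem for absolute equivalence relations.
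\end{abstract}

\section{Introduction}\label{sec:intro}

The neo-logicist proposes to found mathematics on sentences that introduce objects by saying when they are the same. Given an equivalence relation $E$ on concepts or relations, the \emph{abstraction principle} $A_E$ is
\begin{equation}\label{e:AE}
(\forall S,T)(\partial S=\partial T\leftrightarrow E(S,T))
\end{equation}
where the values of $\partial$ are objects. Hume's Principle, \HP, takes equinumerosity for $E$ and yields arithmetic. Basic Law V, \BLV, takes coextensiveness and yields Russell's paradox.

It does not help to admit only the satisfiable principles, since these contradict one another~\cite{Boolos,Heck92}. Weir~\cite{Weir} showed that this happens even among principles with arbitrarily large models. This is the \emph{bad company problem}. One would like an account of when an equivalence relation is ``logical'' from which it \emph{follows} that principles which are individually in order are jointly in order.

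The usual responses are of two other kinds. The first changes the background logic or the conception of abstraction~\cite{Linnebo09,Studd}; thus Walsh~\cite{Walsh} proves a joint consistency theorem under predicative comprehension. The second builds compatibility into the test, by requiring for instance that a principle be \emph{stable}, that is, satisfiable in all sufficiently large domains~\cite{Weir,Linnebo11,CL}.

A third approach is to study the equivalence relations themselves. Fine~\cite{Fine} and Ebels-Duggan~\cite{ED} classified the behavior of permutation invariant equivalence relations on concepts. Ebels-Duggan used the classification to show that many bad companions fail on infinite domains because they \emph{translate} \BLV. These results concern monadic concepts, and one domain at a time. Since the bad company problem is about how the models of different principles are distributed among the cardinals, it calls for a theorem connecting different domains.

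This paper proves such a theorem, for relations of all arities. We keep full second-order logic in the background and vary only the language in which $E$ is defined. When that language is weak second-order logic, or $\Loo$, we obtain the following.
\begin{enumerate}
\item A principle has no infinite model if and only if it translates \BLV{} on every infinite domain (Theorem~\ref{thm:main}).
\item All the remaining principles are satisfiable together, and together with \HP{} (Corollary~\ref{cor:joint}).
\item In the weak second-order case, their least common infinite model has size exactly $\beth_{\ck+1}$ (Theorem~\ref{thm:size}).
\item For each of them there is a $\sigma$ such that it is satisfiable at a sufficiently large $\lambda$ if and only if $\lambda^{<\sigma}=\lambda$ (Theorem~\ref{thm:spectrum}).
\end{enumerate}
The first two have versions for every equivalence relation defined by a sentence of $\Lii$. This is a natural class for the logicist. By McGee's theorem~\cite{McGee}, permutation invariance on a single domain amounts to definability in $\Lii$, so what we add is that one definition should serve for all domains. The second also has a version for equivalence relations that are set-theoretically absolute (Theorem~\ref{thm:absolute}).

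Two limits should be stated at the outset. Our results concern standard models, with ZFC as metatheory. And while \HP{} is compatible with all of our good principles, equinumerosity is not definable in the languages we treat. Proposition~\ref{p:limits} shows that this cannot be avoided. Finite Hume's Principle, which suffices for arithmetic~\cite{Heck97}, does fall within our scope.

We proceed as follows. Section~\ref{sec:informal} motivates the Main Theorem, and sections~\ref{sec:background} and~\ref{sec:active} set up its terms. Section~\ref{sec:main} proves it. Sections~\ref{sec:company} and~\ref{sec:stable} apply it to joint satisfiability and to stability, and section~\ref{sec:absolute} considers richer languages. Two auxiliary proofs and a counterexample are left to appendices.

\section{How many ways are there to be bad?}\label{sec:informal}

Consider the Nuisance Principle, which identifies concepts whose symmetric difference is finite. Divide an infinite domain $M$ into infinite blocks $B_i$, one for each $i\in M$, and let $S$ contain half of each block. For $X\subseteq M$, let $S_X$ result from $S$ by exchanging the two halves of $B_i$ for each $i\in X$. Distinct concepts $X$ give inequivalent concepts $S_X$. So $\varepsilon X=\partial S_X$ satisfies \BLV, and Russell's paradox follows.

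Compare three harmless principles. Finite Hume's Principle identifies concepts that are equinumerous or both infinite, and no permutation of the domain disturbs its equivalence classes. The principle for ordered pairs has classes that depend on two objects. The principle for $\omega$-sequences has classes that depend on countably many, and it is satisfiable at $\lambda$ just if $\lambda^{\aleph_0}=\lambda$. In each case a class is specified by one of boundedly many patterns, filled in with boundedly many objects. Principles of this kind never conflict, since they all hold at any $\lambda$ with $\lambda^\theta=\lambda$ for a large enough $\theta$.

It might seem that much lies between these extremes. The classes could depend on more and more objects as the domain grows. Or there could be too many patterns, as in the Burali-Forti paradox. Or a principle could hold at successor cardinals and fail at limits. All of this happens for second-order definable $E$. None of it happens in the languages we consider.

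\begin{informal}
Let $E$ be defined in weak second-order logic or in $\Loo$. Either $A_E$ conceals \BLV{} on every infinite domain, in the way the Nuisance Principle does, or each $E$-class is specified by one of boundedly many patterns and boundedly many objects, with bounds independent of the domain.
\end{informal}

There are precedents outside the study of abstraction. Alternatives between few and as many as possible appear in the Chang--Makkai theorem~\cite{Chang64,Makkai}, which counts expansions of a model, and in Silver's theorem~\cite{Silver80}, which applies to countable domains. Dixon, Neumann, and Thomas~\cite{DNT} proved that a subgroup of index at most $\lambda$ in $\Sym(\lambda)$ contains the pointwise stabilizer of a set of size less than $\lambda$; see also~\cite{ST}. Definability will give us a bound that does not grow with $\lambda$.

\section{Criteria, languages, and set-theoretic background}\label{sec:background}

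All domains are infinite. Fix a finite list of arities. A \emph{structure on $M$} is a tuple $S$ of relations on $M$ with those arities, and $\pi S$ is its image under a bijection $\pi$. A \emph{criterion} $E$ assigns to each domain an equivalence relation on its structures, in such a way that $E(S,T)\Leftrightarrow E(\pi S,\pi T)$ for all bijections $\pi$ between domains. Let $n_E(\lambda)$ be the number of classes on a domain of size $\lambda$. Then $A_E$ has a standard model of size $\lambda$ just if $n_E(\lambda)\leq\lambda$, and in that case we say it \emph{holds at} $\lambda$. Different principles use different operators, so they have a common infinite model just if they hold at a common $\lambda$.

A sentence $\varphi$ \emph{defines} $E$ if $E(S,T)$ is always equivalent to $(M,S,T)\models\varphi$. Formulas of $\Lii$ are built from atomic formulas by negation, conjunction of any set of formulas, and universal quantification of any set of first-order variables. In $L_{\mu^+\omega}$ conjunctions have size at most $\mu$ and quantifier blocks are finite. The \emph{rank} of an atomic formula is $0$, and
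\begin{equation}
r(\neg\psi)=r(\forall\bar x\,\psi)=r(\psi)+1,\qquad r\Big(\bigwedge_j\psi_j\Big)=\sup_j r(\psi_j).
\end{equation}

\emph{Weak second-order logic}, $\Lw$, is the second-order language with its bound relation variables ranging over finite relations. This restriction applies only inside $\varphi$; the $S$ and $T$ of \eqref{e:AE} are arbitrary. We regard $\Lw$ as part of $\Loo$, replacing $\forall X$ by $\bigwedge_n\forall\bar x_1\ldots\bar x_n$ and $X\bar y$ by $\bigvee_{j\leq n}\bar y=\bar x_j$. The resulting sentences have finite rank.

\begin{defn}
An infinite cardinal $\kappa$ is \emph{adequate} for a sentence $\varphi$ of $\Lii$ if $\varphi$ has at most $\kappa$ subformulas, and $\kappa^\nu\leq\kappa$ whenever some subformula has $\nu$ free variables.
\end{defn}

For $\varphi\in\Loo$, \emph{every} infinite cardinal is adequate. For any $\varphi$ there is a $\theta$ such that every infinite $\kappa$ with $\kappa^\theta=\kappa$ is adequate.

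We use three standard facts. The first is the L\"owenheim--Skolem theorem, proved by closing under Skolem functions.

\begin{fact}\label{f:LS}
Let $\kappa\leq|M|$ be adequate for $\varphi$. Given at most $\kappa$ pairs $(S,T)$ of structures on $M$ and at most $\kappa$ functions $M\to M$, there is an $N\subseteq M$ of size $\kappa$, closed under the functions, such that restriction to $N$ preserves the truth value of $\varphi$ for each pair.
\end{fact}

\begin{fact}[Morley~\cite{Morley}; Barwise and Kunen~\cite{BK}]\label{f:hanf}
A sentence of $\Loo$ with a model of size at least $\beth_\alpha$ for each $\alpha<\omega_1$ has models of all infinite sizes. For a sentence of $\Lw$ it suffices to consider $\alpha<\ck$, the least non-recursive ordinal.
\end{fact}

For $\psi\in L_{\mu^+\omega}$, fix a Skolem fragment of size $\mu$ containing $\psi$. Let $\psi^*\in L_{\mu^+\omega}$ be the conjunction of $\psi$, the Skolem axioms, and the statement that new constants $c_0,c_1,\ldots$ are distinct order indiscernibles for the fragment.

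\begin{fact}[Morley~\cite{Morley}; Chang~\cite{Chang68}]\label{f:stretch}
If $\psi$ has arbitrarily large models, then $\psi^*$ has a model. If $\psi^*$ has a model, then $\psi$ has models of every size $\geq\mu$.
\end{fact}

We also use forcing, as a device for proving theorems of ZFC. A forcing is \emph{$\mu$-closed} if descending sequences of length less than $\mu$ have lower bounds. Such a forcing adds no sequences of that length of ground model (``old'') sets. The following is folklore, and we prove it in Appendix~\ref{app:props}.

\begin{prop}\label{p:closed}
Let $\mu$ be an infinite regular cardinal. If a $\mu$-closed forcing forces a $\Sigma_1$ statement of set theory with parameters in $H(\mu^+)$, then that statement is true.
\end{prop}

\section{Active sets and permutation invariance}\label{sec:active}

In this section $E$ is any criterion. For a structure $S$ on $M$, let
\begin{equation}
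G_S=\{\pi\in\Sym(M)\mid E(S,\pi S)\}.
\end{equation}
The group $\Sym(M)$ acts on the $E$-classes, and $G_S$ is the stabilizer of the class of $S$. Thus $E(\pi S,\pi'S)$ just if $\pi^{-1}\pi'\in G_S$. The orbits of this action are the ``patterns'' of section~\ref{sec:informal}. For $B\subseteq M$, we write $\Sym(B)$ for the group of permutations of $M$ that fix every point outside $B$.

\begin{defn}
A set $B$ is \emph{inert} for $S$ if $\Sym(B)\subseteq G_S$, and \emph{active} otherwise. A set $\Delta$ \emph{supports} $S$ if $M-\Delta$ is inert. The structure $S$ is \emph{$\mu$-split} if it has $\mu$ pairwise disjoint active sets. An infinite cardinal $\kappa$ is \emph{safe} if no structure on a domain of size $\kappa$ is $\kappa$-split.
\end{defn}

If $\Delta$ supports $S$, then the class of $\pi S$ is determined by $\pi\upharpoonright\Delta$. Hence
\begin{equation}\label{e:orbit}
\textrm{the orbit of the class of $S$ has at most $|M|^{|\Delta|}$ members.}
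\end{equation}
The next proposition restates a lemma from~\cite{DNT}. A proof is in Appendix~\ref{app:props}.

\begin{prop}\label{p:union}
If $X$ and $Y$ are inert and $|X\cap Y|=|X|\geq\aleph_0$, then $X\cup Y$ is inert.
\end{prop}

We now adapt the notion of translation from~\cite{ED}. Let $c:M\to M$, and let $g$ be a permutation with $c\circ g=c$. For $X\subseteq M$, let $g_X$ agree with $g$ on $c^{-1}(X)$ and with the identity elsewhere.

\begin{defn}
$A_E$ \emph{translates \BLV{} on $M$} if there are $S$, $c$, and $g$ such that
\begin{equation}\label{e:translate}
(\forall X,Y\subseteq M)(E(g_XS,g_YS)\leftrightarrow X=Y).
\end{equation}
\end{defn}

The structure $g_XS$ is first-order definable from $X$, $S$, $c$, and $g$. Given $A_E$, the operator $\varepsilon X=\partial(g_XS)$ then satisfies \BLV. So $A_E$ fails at $|M|$, and indeed $n_E(|M|)=2^{|M|}$.

The proof of the next lemma adapts the diagonal argument of~\cite{DNT}. It uses Baer's theorem~\cite{Baer} that, for infinite $B$, each member of a proper normal subgroup of $\Sym(B)$ moves fewer than $|B|$ points.

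\begin{lem}\label{lem:russell}
$A_E$ translates \BLV{} on a domain of size $\kappa$ if and only if $\kappa$ is not safe.
\end{lem}

\begin{proof}
If \eqref{e:translate} holds, then the sets $c^{-1}(\{i\})$ are disjoint and active.

Conversely, let $S$ on $M$ be $\kappa$-split, with $|M|=\kappa$. Supersets of active sets are active. So by merging we obtain a partition of $M$ into active sets $B_i$ ($i\in M$), each of size $\kappa$. Let $K$ be the group of members of $G_S$ that map every $B_i$ onto itself, and let $K_i\subseteq\Sym(B_i)$ be the group that $K$ induces on $B_i$.

Suppose first that $K_i\neq\Sym(B_i)$ for every $i$. Let $c$ have value $i$ on $B_i$, and let $g$ act on each $B_i$ as a permutation outside $K_i$. If $i\in X-Y$, then $g_Y^{-1}g_X$ preserves every block and acts on $B_i$ as $g$ does. So it is not in $G_S$, and \eqref{e:translate} follows.

Suppose instead that $K_i=\Sym(B_i)$ for some $i$. The group $G_S\cap\Sym(B_i)$ is normalized by $K$, and hence by $\Sym(B_i)$. It is proper because $B_i$ is active. By Baer's theorem each of its members moves fewer than $\kappa$ points. Partition $B_i$ into infinite sets $C_j$ ($j\in M$), and choose $c$ with value $j$ on $C_j$. Let $g$ permute each $C_j$ without fixed points and be the identity outside $B_i$. If $X\neq Y$, then $g_Y^{-1}g_X$ lies in $\Sym(B_i)$ and moves every point of some $C_j$. Taking the $C_j$ of size $\kappa$, we conclude that it is not in $G_S$.
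\end{proof}

\section{The classification of definable equivalence relations}\label{sec:main}

Throughout this section $E$ is a criterion defined by a sentence $\varphi$ of $\Lii$, and ``adequate'' means adequate for $\varphi$.

\begin{defn}
$E$ is \emph{Russellian} if $A_E$ translates \BLV{} on every domain of adequate size. For an infinite cardinal $\theta$, $E$ is \emph{$\theta$-tame} if, on every domain, each structure has a support of size at most $\theta$ and the classes fall into at most $\theta$ orbits. It is \emph{tame} if it is $\theta$-tame for some $\theta$.
\end{defn}

By \eqref{e:orbit}, a $\theta$-tame criterion satisfies
\begin{equation}\label{e:tame}
n_E(\lambda)\leq\lambda^\theta\quad\textrm{for every infinite }\lambda.
\end{equation}
We reach the classification by way of an intermediate theorem on supports.

\begin{thm}\label{thm:support}
If $\kappa$ is adequate and safe, then every structure, on every domain, has a support of size at most $\kappa$.
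\end{thm}

\begin{thm}[Formal Main Theorem]\label{thm:main}
Every criterion defined in $\Lii$ is either Russellian or tame, and not both. It is tame if and only if $A_E$ holds at some adequate cardinal.

A tame criterion defined in $\Loo$ is $\theta$-tame for some $\theta<\beth_{\omega_1}$. A tame criterion defined in $\Lw$ is $\theta$-tame for some $\theta<\beth_{\ck}$.
\end{thm}

\subsection{Preparatory results}

Say that a forcing \emph{respects} $\varphi$ if it preserves the truth value of $\varphi$ on old structures and forces that $\varphi$ defines a criterion. In an extension, the terms ``active'' and ``support'' refer to that criterion and to all permutations, old and new.

\begin{lem}\label{lem:respect}
Let $\kappa$ be adequate. Every $\kappa^+$-closed forcing respects $\varphi$ and keeps $\kappa$ adequate, and it keeps $\kappa$ safe if $\kappa$ was safe. If $\varphi\in\Loo$, then every forcing respects $\varphi$.
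\end{lem}

\begin{proof}
A $\kappa^+$-closed forcing adds no $\kappa$-sequences of old sets. So $\kappa$ stays adequate, and an old structure has no new assignments to the free variables of any subformula. By induction, truth values are preserved. A failure of reflexivity, symmetry, or transitivity in the extension would by Fact~\ref{f:LS} occur on an infinite cardinal $\leq\kappa$, where all structures are old. Likewise a structure on $\kappa$, together with permutations showing it to be $\kappa$-split, would be old.

For $\Loo$, satisfaction is absolute. That $\varphi$ fails to define an equivalence relation on the structures on $\omega$ is a $\Sigma^1_1$ statement about a code for $\varphi$, and so is also absolute. By Fact~\ref{f:LS} no other domain need be considered.
\end{proof}

The lack of a small support gives many active sets, but they need not be disjoint. The next lemma makes them disjoint by coloring the domain generically.

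\begin{lem}\label{lem:split}
Let $\mu$ be an infinite regular cardinal, $S$ a structure on $M$, and $D\subseteq M$. Suppose $D-\Delta$ is active whenever $|\Delta|<\mu$. Let $\PP$ be the $\mu$-closed forcing of partial functions from $D$ to $\mu$ of size less than $\mu$. If $\PP$ respects $\varphi$, then it forces that $S$ is $\mu$-split.
\end{lem}

\begin{proof}
Let $c:D\to\mu$ be the generic function. Call an old set $C\subseteq\mu$ a \emph{moiety} if $|C|=|\mu-C|=\mu$. Since there are $\mu$ disjoint moieties, it suffices to show that $c^{-1}(C)$ is forced to be active for each moiety $C$.

Suppose instead that $p$ forces $c^{-1}(C)$ to be inert. Put $\Delta=\dom(p)$, and let $c$ be generic and extend $p$. Given any moiety $C'$, choose an old permutation $t$ of $\mu$ with $t(C')=C$. Let $c'$ agree with $p$ on $\Delta$ and with $t\circ c$ elsewhere. Then $c'$ is the image of $c$ under an automorphism of $\PP$ fixing $p$. So it is generic, extends $p$, and generates the same extension. Since $c^{-1}(C')-\Delta\subseteq(c')^{-1}(C)$, in that extension
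\begin{equation}\label{e:allinert}
c^{-1}(C')-\Delta\ \textrm{ is inert for every moiety }C'.
\end{equation}

Partition $\mu$ into moieties $C_0,C_1,C_2$, and put $D_j=c^{-1}(C_j)-\Delta$. These sets partition $D-\Delta$, and by \eqref{e:allinert} the union of any two is inert. The set $D-\Delta$ is infinite, for otherwise $|D|<\mu$ and the empty set $D-D$ would be active. We may assume that $D_1$ is of largest size among the three. Proposition~\ref{p:union}, applied to $D_0\cup D_1$ and $D_1\cup D_2$, shows that $D-\Delta$ is inert in the extension. But an old permutation shows $D-\Delta$ to be active in the ground model, and it still does so because $\PP$ respects $\varphi$.
\end{proof}

\subsection{The intermediate Theorem~\ref{thm:support}}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
Suppose $S$ on $M$ has no support of size at most $\kappa$. Apply Lemma~\ref{lem:split} with $\mu=\kappa^+$ and $D=M$, as Lemma~\ref{lem:respect} permits. In the extension $\kappa$ is adequate and safe, and there are permutations $\pi_i\notin G_S$ ($i<\kappa$), no two of which move the same point. By Fact~\ref{f:LS}, applied to the pairs $(S,\pi_iS)$, there is an $N$ of size $\kappa$, closed under each $\pi_i$ and its inverse, such that
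\[
\neg E\big(S\upharpoonright N,\ (\pi_i\upharpoonright N)(S\upharpoonright N)\big)\quad\textrm{for all }i<\kappa.
\]
So $S\upharpoonright N$ is $\kappa$-split, contradicting the safety of $\kappa$.
\end{proof}

\subsection{Generic permutations and the number of orbits}

It remains to bound the number of orbits. The obstacle is that $E(S,T)$ depends on how $S$ and $T$ lie relative to one another, and not only on what each is like. We remove it by putting $T$ in generic position. The method is that of Vaught's transforms~\cite{Vaught}, and the resulting bound resembles the bound on virtual classes of Borel equivalence relations (see~\cite{LZ}).

Fix an adequate $\kappa$ and a domain $M$ with $|M|>\kappa$. A \emph{list} is an injective sequence from $M$ of length less than $\kappa^+$. For structures $T,T'$ on $M$ and lists $b,b'$, define $(T,b)\equiv_\gamma(T',b')$ by recursion on $\gamma$ to mean:
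\begin{enumerate}
\item $b$ and $b'$ have the same length, and matching their entries gives a partial isomorphism from $T$ to $T'$; and
\item for each $\beta<\gamma$ and each list $d$ extending $b$, there is a list $d'$ extending $b'$ with $(T,d)\equiv_\beta(T',d')$, and conversely.
\end{enumerate}
These are equivalence relations, and they become finer as $\gamma$ increases. By induction,
\begin{equation}\label{e:types}
\equiv_\gamma\textrm{ has at most }\beth_{\gamma+1}(\kappa)\textrm{ classes.}
\end{equation}
Indeed, a class is determined by one of at most $2^\kappa$ atomic types, together with a subset of the disjoint union of the sets of $\equiv_\beta$-classes for $\beta<\gamma$. That union has size at most $\beth_\gamma(\kappa)$.

Let $\QQ$ be the forcing of injective partial functions from $M$ to $M$ of size at most $\kappa$. It is $\kappa^+$-closed and adds a permutation $\dot g$ of $M$. For lists $a,b$ of the same length, let $[a,b]$ be the condition sending $a$ to $b$.

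\begin{lem}\label{lem:vaught}
Let $S,T,T'$ be structures on $M$, let $a,b,b'$ be lists of the same length, and let $s$ assign entries of $a$ to the free variables of a subformula $\psi$ of $\varphi$. If $(T,b)\equiv_{r(\psi)}(T',b')$, then
\[
[a,b]\Vdash (M,S,\dot g^{-1}T)\models\psi[s]
\quad\Leftrightarrow\quad
[a,b']\Vdash (M,S,\dot g^{-1}T')\models\psi[s].
\]
\end{lem}

\begin{proof}
We use induction on $\psi$. Identities and atomic formulas about $S$ are treated alike on the two sides. Atomic formulas about the second structure are decided by the atomic type of $b$ in $T$ and of $b'$ in $T'$, and these agree. A conjunction is forced just if each conjunct is.

A condition $p$ forces $\neg\psi[s]$ just if no extension of $p$ forces $\psi[s]$. It forces $\forall\bar x\,\psi[s]$ just if each extension $q$ forces $\psi[s']$ for every assignment $s'$ into $\dom(q)$ that agrees with $s$ outside $\bar x$. For this last equivalence, note that any assignment in the extension to the free variables of $\psi$ is old, so that densely many conditions have its range in their domain.

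Now every extension of $[a,b]$ has the form $[e,d]$, with $e$ extending $a$ and $d$ extending $b$. If $(T,b)\equiv_{r(\psi)+1}(T',b')$, there is an extension $[e,d']$ of $[a,b']$, with the same domain, such that $(T,d)\equiv_{r(\psi)}(T',d')$. The same holds with the sides exchanged. Both remaining cases follow from the induction hypothesis.
\end{proof}

\begin{lem}\label{lem:orbits}
If $\kappa$ is adequate and safe, then on every domain the $E$-classes fall into at most $\beth_{r(\varphi)+1}(\kappa)$ orbits.
\end{lem}

\begin{proof}
If $|M|\leq\kappa$ there are at most $2^\kappa$ structures, so assume $|M|>\kappa$.

We first show that each $S$ on $M$ has a \emph{forced support}: a set $\Delta$ of size $\kappa$ such that every condition of $\QQ$ forces that $\Delta$ supports $S$. By Lemma~\ref{lem:respect} we may apply Theorem~\ref{thm:support} inside the extension by $\QQ$. The support it provides is old, and we may enlarge it to size $\kappa$. So for some $\Delta$ of size $\kappa$, some condition $p$ forces that $\Delta$ supports $S$. Conjugation by an old permutation of $M$ is an automorphism of $\QQ$, so every conjugate of $p$ forces the same statement. Since $|M|>\kappa$, any condition is compatible with a conjugate of $p$, namely one whose domain and range avoid its own. Hence every condition forces the statement.

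For each $S$, choose a list $d_S$ enumerating a forced support. By \eqref{e:types}, it suffices to show that the classes of $S$ and $S'$ lie in one orbit whenever $(S,d_S)\equiv_{r(\varphi)}(S',d_{S'})$. Put $d=d_S$, choose a permutation $\pi$ sending $d_{S'}$ to $d$, and put $T=\pi S'$. Then $(S,d)\equiv_{r(\varphi)}(T,d)$, and $d$ enumerates a forced support of both $S$ and $T$. The condition $[d,d]$ forces $\dot g$ to fix that support pointwise, so it forces
\begin{equation}
E(S,\dot g^{-1}S)\quad\textrm{and}\quad E(T,\dot g^{-1}T).
\end{equation}
By the first of these and Lemma~\ref{lem:vaught}, it forces $E(S,\dot g^{-1}T)$. By the second it then forces $E(S,T)$. Since $\QQ$ respects $\varphi$, we have $E(S,\pi S')$ in the ground model.
\end{proof}

\subsection{The Classification Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If no adequate cardinal is safe, then $E$ is Russellian by Lemma~\ref{lem:russell}. If some adequate $\kappa$ is safe, then by Theorem~\ref{thm:support} and Lemma~\ref{lem:orbits}, $E$ is $\theta$-tame for
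\begin{equation}\label{e:theta}
\theta=\beth_{r(\varphi)+1}(\kappa).
\end{equation}
A Russellian principle holds at no adequate cardinal. By \eqref{e:tame}, a tame one holds at $2^\nu$ for all large $\nu$, and these cardinals are eventually adequate. This proves the first two assertions.

Now let $\varphi$ be in $\Loo$ or $\Lw$. Let $\chi_E$ be the sentence about $S$, $c$, and $g$ saying that the domain is infinite, $g$ is a permutation, $c\circ g=c$, and
\begin{equation}\label{e:chi}
(\forall i)\,\neg\varphi(S,g_{\{i\}}S).
\end{equation}
It belongs to the same language as $\varphi$. A model of $\chi_E$ of size $\kappa$ is $\kappa$-split, and \eqref{e:translate} implies \eqref{e:chi}. So by Lemma~\ref{lem:russell}, $\chi_E$ has a model of infinite size $\kappa$ just if $\kappa$ is not safe. If $E$ is tame, some cardinal is safe. By Fact~\ref{f:hanf}, $\beth_\alpha$ is then safe for some countable $\alpha$, which can be taken recursive if $\varphi\in\Lw$. Now \eqref{e:theta} gives $\theta=\beth_{\alpha+r(\varphi)+1}$. The stated bounds follow, since $r(\varphi)$ is countable, and finite if $\varphi\in\Lw$.
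\end{proof}

\section{The classification of good companions}\label{sec:company}

\subsection{Joint satisfiability}

\begin{cor}\label{cor:joint}
Let $\mathcal A$ be a set of abstraction principles, each of which either
\begin{enumerate}
\item has a criterion defined in $\Loo$ and has an infinite model, or
\item has a criterion defined in $\Lii$ and has a model of adequate size, or
\item is stable.
\end{enumerate}
Then for some $\theta$, all members of $\mathcal A$ hold at every infinite $\lambda$ with $\lambda^\theta=\lambda$. In particular they have arbitrarily large common models.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, choose $\theta$ so large that the criteria of the first two kinds are $\theta$-tame and the stable principles hold above $\theta$. Apply \eqref{e:tame}.
\end{proof}

\HP{} holds at every infinite cardinal and has no finite model. So for criteria in $\Loo$, satisfiability together with \HP, which any neo-logicist must require, already secures compatibility with every other principle that passes the same test.\footnote{One cannot replace satisfiability by deductive consistency. Following Heck~\cite{Heck92}, the principle with criterion $\psi\vee X=Y$ implies $\psi$, and over infinite domains $\Lw$ can express both a Rosser sentence and its negation.}

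Weir~\cite{Weir} objected to stability that the difficulty reappears in the metatheory. The present test is insensitive to the usual set-theoretic disputes.

\begin{cor}
For criteria defined in $\Loo$, the statement that $A_E$ has an infinite model is $\Pi^1_1$ in a code for the defining sentence. So all transitive models of ZFC containing the code agree about it.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main} and its proof, $A_E$ has no infinite model just if $\chi_E$ has models of all infinite sizes. By Fact~\ref{f:stretch} this holds just if $\chi_E^*$ has a countable model, which is $\Sigma^1_1$.
\end{proof}

\subsection{Restrictions of \BLV{} and the size of the universe}

A neo-logicist may therefore accept \emph{all} the weak second-order principles that have infinite models. We now compute how many objects they provide.

Let $\psi$ be a sentence in a finite relational vocabulary $\bar R$. Call a structure $(U,\bar R)$ on $M$ a \emph{$\psi$-model} if the relations $\bar R$ live on the non-empty set $U$ and make it a model of $\psi$. Let $\BLV[\psi]$ be the principle
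\begin{equation}
(\forall S,T)(\partial S=\partial T\leftrightarrow S=T\vee\textrm{neither $S$ nor $T$ is a $\psi$-model}).
\end{equation}

\begin{lem}\label{lem:restricted}
$\BLV[\psi]$ holds at $\lambda$ if and only if $\lambda^\mu=\lambda$ for each infinite $\mu\leq\lambda$ that is the size of a model of $\psi$.
\end{lem}

\begin{proof}
There are at most $\lambda$ finite $\psi$-models. For each $\mu$ as stated there are $\lambda^\mu$ sets $U$ of size $\mu$, each carrying at least one and at most $2^\mu$ models. So there are exactly $\lambda^\mu$ $\psi$-models of that size. Now sum over the at most $\lambda$ values of $\mu$.
\end{proof}

\begin{thm}\label{thm:size}
Let $\mathfrak h=\beth_{\ck}$. The principles that have criteria defined in $\Lw$ and have infinite models all hold at an infinite $\lambda$ if and only if $\lambda^{\mathfrak h}=\lambda$. The least such $\lambda$ is $2^{\mathfrak h}=\beth_{\ck+1}$.
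\end{thm}

\begin{proof}
If $\lambda^{\mathfrak h}=\lambda$, they hold at $\lambda$ by Theorem~\ref{thm:main} and \eqref{e:tame}.

For the converse, fix a recursive ordinal $\alpha$ and a recursive well-ordering $\prec$ of type $\omega+\alpha$. Let $\psi_\alpha\in\Lw$ describe a copy of $(\mathbb N,+,\times)$, an extensional relation $\epsilon$ on the whole domain, and a function $f$ into the copy such that $x\mathrel\epsilon y$ implies $f(x)\prec f(y)$. The Mostowski collapse embeds any model in $V_{\omega+\alpha}$, and that set itself carries a model. So the infinite sizes of models of $\psi_\alpha$ are the infinite cardinals $\leq\beth_\alpha$. By Lemma~\ref{lem:restricted}, $\BLV[\psi_\alpha]$ holds at $\lambda$ just if $\lambda^{\beth_\alpha}=\lambda$. In particular it has an infinite model.

If all these principles hold at $\lambda$, then $\lambda^{<\mathfrak h}=\lambda$. Since $\mathfrak h$ has cofinality $\omega$, we get $\lambda^{\mathfrak h}=(\lambda^{<\mathfrak h})^{\aleph_0}=\lambda$.
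\end{proof}

\section{Classification and stability}\label{sec:stable}

A tame principle need not be stable, as the principle for $\omega$-sequences shows. For criteria in $\Loo$, this turns out to be the only kind of instability. The statement has the same shape as Shelah's stability spectrum theorem for first-order theories~\cite{Shelah}.

\begin{thm}\label{thm:spectrum}
Let $E$ be defined in $\Loo$, and suppose $A_E$ has an infinite model. Let $\sigma$ be the least infinite regular cardinal such that, on all sufficiently large domains, every structure has a support of size less than $\sigma$. Then for all sufficiently large $\lambda$,
\[
A_E\textrm{ holds at }\lambda\quad\Leftrightarrow\quad\lambda^{<\sigma}=\lambda.
\]
\end{thm}

Fix such an $E$, its defining sentence $\varphi$, and a safe cardinal $\kappa$. By Theorem~\ref{thm:support}, $\sigma$ exists and is at most $\kappa^+$. We need two lemmata.

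\begin{lem}\label{lem:wide}
If $\mu<\sigma$ is infinite and regular, then every domain of size at least $\mu$ carries a $\mu$-split structure.
\end{lem}

\begin{proof}
Note that $\mu\leq\kappa$. There are arbitrarily large $M$ carrying a structure $S$ with no support of size less than $\mu$. Given one with $|M|>\kappa$, choose a support $\Delta_0$ of size at most $\kappa$, and a set $D\supseteq\Delta_0$ with $|D|=|D-\Delta_0|=\kappa$. If $|\Delta|<\mu$, then $D-\Delta$ is active. For otherwise Proposition~\ref{p:union}, applied to $D-\Delta$ and $M-(\Delta_0\cup\Delta)$, would show that $\Delta$ supports $S$.

By Lemmata~\ref{lem:respect} and~\ref{lem:split}, each such $S$ becomes $\mu$-split after forcing with partial functions from $\kappa$ to $\mu$ of size less than $\mu$. This one forcing serves for all $S$. Let $\psi\in L_{\mu^+\omega}$ say that $\pi_i$ ($i<\mu$) are permutations, that no two move the same point, and that $\neg\varphi(S,\pi_iS)$ for each $i$. In the extension $\psi$ has arbitrarily large models, so by Fact~\ref{f:stretch} the old sentence $\psi^*$ has a model there. That is a $\Sigma_1$ statement about a member of $H(\mu^+)$. By Proposition~\ref{p:closed} it is true in the ground model, and Fact~\ref{f:stretch} gives models of $\psi$ of every size $\geq\mu$.
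\end{proof}

\begin{lem}\label{lem:lower}
Let $\mu$ be infinite and $\mu\leq\kappa<\lambda$. If a domain of size $\lambda$ carries a $\mu$-split structure, then $n_E(\lambda)\geq\lambda^\mu$.
\end{lem}

\begin{proof}
Let $S$ have disjoint active sets $B_i$ ($i<\mu$) and a support $\Delta$ of size at most $\kappa$. By dividing the family into two halves and keeping a suitable one, we may assume that $\lambda$ points lie outside $\Delta\cup\bigcup_iB_i$. Among those points choose disjoint sets $C_{i,\alpha}$ ($i<\mu$, $\alpha<\lambda$), each with a fixed bijection to $B_i\cap\Delta$. For $f:\mu\to\lambda$, let $h_f$ be the involution that exchanges $B_i\cap\Delta$ with $C_{i,f(i)}$ for every $i$, using these bijections.

Suppose $f(i)\neq f'(i)$, and put $h=h_{f'}^{-1}h_f$. Each point of $\Delta$ is either fixed by $h$ or sent into some $C_{j,\alpha}$, and the latter happens to all of $B_i\cap\Delta$. So $h(\Delta)$ misses $B_i$. If $h\in G_S$, then
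\[
\Sym(B_i)\subseteq\Sym(M-h(\Delta))=h\,\Sym(M-\Delta)\,h^{-1}\subseteq G_S,
\]
although $B_i$ is active. Thus the structures $h_fS$ are pairwise inequivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
Let $E$ be $\theta$-tame. For large $\lambda$, \eqref{e:orbit} gives $n_E(\lambda)\leq\theta\cdot\lambda^{<\sigma}=\lambda^{<\sigma}$. This proves the right-to-left direction.

Suppose $\lambda>\kappa$ and $\lambda^{<\sigma}>\lambda$. The least $\mu$ with $\lambda^\mu>\lambda$ is infinite and below $\sigma$. It is regular, since for singular $\mu$ we have $\lambda^\mu=(\lambda^{<\mu})^{\mathrm{cf}(\mu)}$. By Lemmata~\ref{lem:wide} and~\ref{lem:lower}, $n_E(\lambda)\geq\lambda^\mu>\lambda$.
\end{proof}

\begin{cor}
A principle with a criterion defined in $\Loo$ is stable if and only if, on all sufficiently large domains, every structure has a finite support.
\end{cor}

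\begin{proof}
Every active set meets every support. So the right-hand side makes large cardinals safe, and either side implies that $E$ is tame. By K\"onig's theorem, $\lambda^{<\sigma}=\lambda$ holds for all large $\lambda$ just if $\sigma=\aleph_0$.
\end{proof}

\section{Absoluteness and equinumerosity}\label{sec:absolute}

Absoluteness has also been considered as a mark of logicality~\cite{Feferman}. Theorem~\ref{thm:main} does not extend to absolute criteria. The criterion that identifies isomorphic well-orderings, and puts all other relations in one class, is absolute. It has no active sets, yet it has $\lambda^+$ classes at every $\lambda$. Joint satisfiability nevertheless survives, and under a weaker hypothesis than absoluteness.

\begin{defn}
A \emph{$\Pi_1$ criterion} is one given by a $\Pi_1$ formula of set theory in the variables $M,S,T$ which, provably in ZFC, defines a criterion.
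\end{defn}

This requires only that a witness to the distinctness of two abstracts remain a witness when more sets are added. It covers every provable criterion of the form $(\forall\bar F)\psi$, where $\bar F$ ranges over arbitrary relations and $\psi$ is in $\Lw$ enriched by the well-foundedness quantifier. The proof below follows the pattern of Silver's argument on Kurepa trees~\cite{Silver71}.

\begin{thm}\label{thm:absolute}
Let $E$ be a $\Pi_1$ criterion. If $A_E$ holds at an infinite regular cardinal $\kappa$, then $n_E(\lambda)\leq\lambda^{<\kappa}$ for all $\lambda\geq\kappa$. Hence all such principles may be added to those of Corollary~\ref{cor:joint}.
\end{thm}

\begin{proof}
Let $T_i$ ($i<\kappa$) represent all the classes on $\kappa$. The statement
\[
\textrm{some structure $S$ on $\kappa$ has $\neg E(S,T_i)$ for all $i<\kappa$}
\]
is false, and is $\Sigma_1$ with parameters in $H(\kappa^+)$. Force with partial functions from $\kappa$ to $\lambda$ of size less than $\kappa$. By Proposition~\ref{p:closed} the statement remains false. In the extension $|\lambda|=\kappa$, so there are at most $\kappa$ classes on $\lambda$. Old inequivalent structures remain inequivalent, since $\neg E$ is $\Sigma_1$. And the forcing has size $\lambda^{<\kappa}$, so it preserves the cardinal $(\lambda^{<\kappa})^+$. Hence there cannot have been that many pairwise inequivalent structures on $\lambda$.
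\end{proof}

Appendix~\ref{app:singular} shows that regularity cannot be dropped in ZFC.

\begin{rmk}
These principles can supply enough objects for set theory. Using the well-foundedness quantifier, let $\psi$ describe a well-ordering together with relations witnessing that no point has inaccessible position. For a limit position above $\omega$, the witness is a cofinal map from an earlier segment, or an injection into the power set of an earlier segment. If there is a least inaccessible $\iota$, then by Lemma~\ref{lem:restricted}, $\BLV[\psi]$ holds just at those $\lambda$ with $\lambda^\iota=\lambda$. These include the regular cardinal $(2^\iota)^+$, and every domain of such a size contains a standard model of second-order ZFC.
\end{rmk}

Finally we explain why the language of the criteria has to be restricted. The constructions are variants of those of Heck~\cite{Heck92} and Weir~\cite{Weir}.

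\begin{prop}\label{p:limits}
Let $L$ be a logic closed under the first-order operations, renaming, and relativization.
\begin{enumerate}
\item If some sentence of $L$ in a finite relational vocabulary has a model but no countable model, then some principle with criterion in $L$ holds at $\aleph_0$ and fails at all large cardinals.
\item If $L$ expresses equinumerosity, then there are two principles with criteria in $L$ that have no common infinite model, although for every $\theta$ each holds at some $\lambda=\lambda^\theta$.
\end{enumerate}
\end{prop}

\begin{proof}
For a sentence $\psi(\bar R)$, consider structures $(\bar R,X)$ with one extra concept. Identify two of them if they are equal or if neither satisfies $\psi$. At $\lambda$ there are $2^\lambda$ classes if $\psi$ has a model of that size, and otherwise there is one. So the resulting principle holds exactly where $\psi$ has no model.

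For (1), relativize the given sentence to a new predicate. The result has models in exactly the sizes from some uncountable cardinal onward.

For (2), consider linear orders of the domain, with no last element, in which no segment $\{y\mid y<x\}$ is equinumerous with the domain. Every infinite cardinal carries one. In any such order, the sizes of the segments are eventually constant just if the size of the domain is a successor cardinal. So we obtain one principle holding exactly at the limit cardinals and another holding exactly at the successors. For infinite $\theta$, both $\beth_{\theta^+}$ and $(2^\theta)^+$ satisfy $\lambda^\theta=\lambda$.
\end{proof}

\section{Conclusion}

We asked for a condition on equivalence relations from which the compatibility of abstraction principles would follow. Definability in weak second-order logic is one. It is syntactic, it leaves comprehension untouched, and it admits principles strong enough to provide $\beth_{\ck+1}$ objects. Among the principles it admits, Russell's paradox is the only obstacle to having an infinite model, and those that escape it are all satisfiable together. Analogous results hold for the uniform version of McGee's criterion of logicality, and joint satisfiability holds for absolute criteria with models of regular size.

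Whether a neo-logicist is entitled to treat finiteness as a logical notion is a philosophical question that we have not addressed. There is also a cost. By Proposition~\ref{p:limits}, one may keep \HP, but one may not use equinumerosity freely in building further criteria.

Two mathematical questions remain. Does the dichotomy of Theorem~\ref{thm:main} hold, on all sufficiently large domains, for criteria $(\forall\bar F)\psi$ with $\psi\in\Loo$? And do large cardinal axioms imply that the principles with $\Pi_1$ criteria and infinite models are jointly satisfiable, without the assumption of regularity?

\appendix

\section{Appendix: The proofs of Propositions~\ref{p:closed} and~\ref{p:union}}\label{app:props}

\begin{proof}[Proof of Proposition~\ref{p:closed}]
Let $\PP$ force $\Phi(a)$, and take a regular $\vartheta$ so large that $H(\vartheta)$ contains $\PP$ and sees this. Build a chain $N_\xi\prec H(\vartheta)$ ($\xi<\mu$) of models of size $\mu$, and a descending sequence of conditions $p_\xi\in N_{\xi+1}$. Let $N_0$ contain $\PP$ and include the transitive closure of $\{a\}$. Closure provides lower bounds at limit stages. By bookkeeping, arrange that each dense set in $N=\bigcup_\xi N_\xi$ contains some $p_\xi$. The $p_\xi$ then generate a filter generic over $N$. The transitive collapse of $N$ fixes $a$, and its extension by the image of this filter is a transitive model of $\Phi(a)$. Since $\Phi$ is $\Sigma_1$, $\Phi(a)$ is true.
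\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:union}]
We show that any $\pi\in\Sym(X\cup Y)$ lies in the group generated by $\Sym(X)$ and $\Sym(Y)$. We may multiply $\pi$ on the left by members of either. Put $\nu=|X|$ and $U=X-Y$, and divide $X\cap Y$ into sets $Z_0,Z_1$ of size $\nu$.

If $\pi(Y)$ meets $X$ in $\nu$ points, use $\Sym(X)$ to arrange that $Z_1\subseteq\pi(Y)$. Otherwise $\pi(Y)$ already has at least $\nu$ points in $Y$. Either way $|Y-\pi(U)|\geq\nu\geq|U|$, so $|Y-\pi(U)|=|Y|$. Since also $|Y-Z_0|=|Y|$, some member of $\Sym(Y)$ carries $\pi(U)\cap Y$ into $Z_0$. So we may assume $\pi(U)\subseteq X-Z_1$. Now $X-U$ and $X-\pi(U)$ both have size $\nu$, and so $\pi\upharpoonright U$ extends to some $h\in\Sym(X)$. Then $h^{-1}\pi\in\Sym(Y)$.
\end{proof}

\section{Appendix: A bad companion at a singular cardinal}\label{app:singular}

Here $L$ is the constructible universe. We use two standard results (see~\cite{Jech}). First, for an uncountable cardinal $\rho$, $0^\#$ exists just if $L_\rho$ has a set of ordinal indiscernibles of order type $\rho$. Second, by Jensen's covering theorem, if $0^\#$ does not exist then $(\rho^+)^L=\rho^+$ for each singular cardinal $\rho$.

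\begin{thm}
There is a $\Pi_1$ criterion $E$ such that, if $V=L$, then $A_E$ holds at $\aleph_\omega$ and at no other infinite cardinal.
\end{thm}

\begin{proof}
Call an ordinal $\xi$ \emph{good} if $L_\xi$ satisfies ZFC without power set, and that $\aleph_{\omega+1}$ exists. Let $\rho_\xi$ and $\alpha_\xi$ be the $\aleph_\omega$ and $\aleph_{\omega+1}$ of $L_\xi$. Suppose $\alpha_\xi<(\rho_\xi^+)^L$, and let $\beta$ be least such that $L_\beta$ contains an injection of $\alpha_\xi$ into $\rho_\xi$. Then $\xi<\beta<(\rho_\xi^+)^L$. The \emph{name} of $\xi$ is its image under the $L$-least injection of $\beta$ into $\rho_\xi$. Naming is a $\Sigma_1$ partial function, and distinct ordinals with the same $\rho$ and $\alpha$ never have the same name.

Let $C(\rho)$ be the $\Pi_1$ statement that $\rho$ is an uncountable cardinal and $L_\rho$ has no set of ordinal indiscernibles of order type $\rho$. The criterion $E$ puts in one class all binary relations that are not well-orderings of the whole domain of good type. Well-orderings of good types $\xi$ and $\eta$ are equivalent if $\xi=\eta$, or if
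\[
\rho_\xi=\rho_\eta,\quad\alpha_\xi\neq\alpha_\eta,\quad C(\rho_\xi),\quad\textrm{and $\xi,\eta$ do not have two different names.}
\]
This is $\Pi_1$, and it is invariant under bijections.

To see in ZFC that it is an equivalence relation, fix $M$ and $\rho$, and consider the good $\xi$ with $|\xi|=|M|$ and $\rho_\xi=\rho$. If $C(\rho)$ fails, $E$ is equality of type on these. If it holds, then $\rho$ is a singular cardinal and $0^\#$ does not exist, so $(\rho^+)^L=\rho^+$. When $|M|>\rho$, each $\alpha_\xi$ is $\rho^+$, and $E$ is again equality of type. When $|M|=\rho$, each $\xi$ has a name, and $E$ is equality of name.

Now assume $V=L$. Every good $\xi$ of size $\aleph_\omega$ has $\rho_\xi=\aleph_\omega$, and $C(\aleph_\omega)$ holds. So $n_E(\aleph_\omega)\leq\aleph_\omega$. For any other infinite $\lambda$, condensation gives $\lambda^+$ good ordinals of size $\lambda$. If $\lambda>\aleph_\omega$, they all have the same $\alpha$. If $\lambda<\aleph_\omega$, each $\rho_\xi$ has cofinality $\omega$ and lies strictly between $\omega$ and $\aleph_\omega$, so $C(\rho_\xi)$ fails. In both cases distinct types are inequivalent, and $n_E(\lambda)>\lambda$.
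\end{proof}

Under $V=L$ this principle is therefore incompatible with the principle for $\omega$-sequences.

\end{document}
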